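\documentclass[onecolumn,pre]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{Critical decay of the one-dimensional conserved lattice gas:\\
universal amplitudes, an exact logarithmic law and a continuum of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the one-dimensional conserved lattice gas (CLG) at its critical density give a decay exponent $1/4$ for random initial conditions and $1/2$ for natural ones. We prove both values and place them in a wider classification. For every periodic initial condition, and for independent mixtures of neutral patterns of a common length, the decay of the activity $\rho_a$ is fixed by a single offset $\theta\in[0,1)$. If $\theta\neq0$, then $\sqrt t\,\rho_a(t)$ has a positive limit that depends only on $\theta$. If $\theta=0$, which includes absorbing states reactivated without bias, then $\rho_a(t)\sim4/(\sqrt{\pi t}\,\ln t)$, with the same constant for all such states. For initial conditions with roughness exponent $H\in(0,1)$ the decay exponent is $(1-H)/2$, so every value in $(0,1/2]$ occurs.
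\end{abstract}

\maketitle

\section{Introduction:}

At an absorbing phase transition the order parameter is expected to decay as $t^{-\alpha}$, with $\alpha$ fixed by the universality class \cite{Henkel}. A conserved density can carry information about the initial state to arbitrarily late times, so one has to ask which part of that information survives. The conserved lattice gas (CLG) \cite{Rossi} in one dimension, also called the facilitated exclusion process, is the simplest model in which to ask this.

Its stationary state is known exactly \cite{Oliveira}. Simulations from a random initial condition (i.c.) gave $\alpha=1/4$, in conflict with a scaling relation \cite{Lee}. Bondyopadhyay \cite{Bond} found $\alpha=1/2$ for a natural i.c., meaning a reactivated stationary state such as $\ldots11001100\ldots$, and argued that such states give the universal behavior. That work and its follow-up \cite{KwonKim} rest on simulations and on the relation to two-species annihilation \cite{TW,BL}. Dandekar \cite{Dandekar} then used an independent interval approximation, together with simulations in which both species move, to predict a factor $1/\ln t$ for repeated blocks of certain lengths. He left its amplitude undetermined and noted that the behavior of general periodic or random combinations of patterns was unknown. That annihilation exponents should vary with the initial fluctuations has also been argued heuristically \cite{Noh}.

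Rigorous work on relaxation of the CLG includes transience and freezing times on a ring \cite{EM,BEKL}. In the related parking model, where the mobile particles are independent, the $t^{-1/4}$ law is proved for i.i.d.\ initial data: Bou-Rabee and Panagiotis \cite{BP} sharpened the bounds of \cite{JJLS} and obtained the asymptotics of the integrated activity. These results do not cover correlated initial data such as the natural i.c.

In this article we determine the decay for all periodic i.c.\ and their random analogues. We find the criterion for the logarithm, prove that it occurs, and compute its amplitude. When it is absent, we prove that the amplitude of $t^{-1/2}$ exists and depends on one parameter only. We also prove a continuum of exponents for rough i.c. No simulations or closure approximations are used.

\section{Conserved Lattice Gas (CLG):}

Each site of $\mathbb Z$ holds a particle ($1$) or a hole ($0$). In continuous time, the moves $110\to101$ and $011\to101$ occur at rate one each. The density is the critical one, $1/2$, except in Sec.~\ref{sec:scaling}. Angular brackets denote the expected spatial frequency of a pattern. The order parameter is
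\begin{equation}\label{eq:ab}
\rho_a=\langle110\rangle+\langle011\rangle=a-b,\qquad
a=2\langle11\rangle=2\langle00\rangle,\quad b=2\langle111\rangle .
\end{equation}
We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if the ratio is eventually bounded above and below by positive constants. The constants $c,C>0$ may depend on the initial law and change from line to line.

\section{Initial conditions and decay laws:}

Fix $p\ge2$. A \emph{word} is a string of $p$ ones and $p$ zeros that ends in $0$. A \emph{word i.c.} is a concatenation of independent, identically distributed words; we exclude the absorbing case in which the word is always $1010\ldots10$. Every non-absorbing periodic configuration of density $1/2$ is a word i.c. If $Y_1<\dots<Y_p$ are the positions of the zeros in a word, the \emph{offset} $\theta\in[0,1)$ is
\begin{equation}\label{eq:theta}
\theta=\frac1p\sum_{v=1}^p\EE(Y_v-2v)\pmod 1 .
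\end{equation}
It is the mean displacement of the holes from the absorbing state.

For $0<\theta<1$ we need a reference system. Start independent Brownian particles, of variance $2s$ at time $s$, from the integers. Put fixed traps at the points $j+\beta_j$, $j\in\mathbb Z$, where the $\beta_j$ are independent with density
\begin{equation}\label{eq:beta}
\frac{\sin\pi\theta}{\pi}\,x^{\theta-1}(1-x)^{-\theta},\qquad 0<x<1 .
\end{equation}
A particle that meets a trap is removed together with it. Let $B_\theta(s)$ be the probability that the trap in $(0,1)$ is present at time $s$. It is defined as the limit $J\to\infty$ of the systems restricted to $[-J,J]$, and we show below that this limit exists.

\begin{theorem}\label{thm:word}
Start the CLG from any word i.c.
\begin{itemize}
\item[(i)] If $\theta\ne0$, then $\rho_a(t)\sim A(\theta)\,t^{-1/2}$, where $A(\theta)=\lim_{s\to\infty}\sqrt s\,B_\theta(s)\in(0,\infty)$ depends only on $\theta$.
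\item[(ii)] If $\theta=0$, then
\[
\rho_a(t)\sim\frac{4}{\sqrt{\pi t}\,\ln t}.
\]
\end{itemize}
\end{theorem}

The word $1^m0^m$ has $\theta=(m-1)/2$ modulo $1$. Thus the natural i.c.\ of \cite{Bond}, $m=2$, falls under (i). Odd $m\ge3$ falls under (ii), as predicted in \cite{Dandekar}. Block parity is not the general criterion, however: the word $1100\,1100\,11110000$ is made of even blocks and has $\theta=0$.

Next, reactivate the absorbing state by moving every third particle one step to the left or right, independently. This gives the words $110010$ and $100110$. If the left step has probability $w$, then $\theta=(2w-1)/3$ modulo $1$. The unbiased reactivation therefore obeys (ii), while any bias gives (i).

To describe rough i.c., let $X_i$ be the position of particle $i$ and put $y(i)=2i-X_i$.

\begin{theorem}\label{thm:rough}
Suppose that the initial gaps $X_i-X_{i-1}$ form a stationary sequence, and that for some $H\in(0,1)$ and all large $\ell$ the initial heights satisfy
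\begin{equation}\label{eq:rough}
\EE\max_{0\le i,j\le\ell}|y(i)-y(j)|^2\le C\ell^{2H},\qquad
\EE|y(\ell)-y(0)|\ge c\,\ell^{H}.
\end{equation}
Then $\rho_a(t)\asymp t^{-(1-H)/2}$.
\end{theorem}

The random i.c.\ has independent geometric gaps, so $H=1/2$ and $\alpha=1/4$. Every $H$ can be realized. Take $y(i)=\lfloor U+\Phi(i)\rfloor$ with
\[
\Phi(x)=c_0\sum_{k\ge0}2^{kH}\,[\cos(2^{-k}x+\phi_k)-\cos\phi_k],
\]
where $U\in[0,1]$ and $\phi_k\in[0,2\pi]$ are independent and uniform. For small $c_0$ we have $|\Phi'|\le1$, so the gaps lie in $\{1,2,3\}$; they are stationary. Splitting the sum at $2^k\approx|x-x'|$ gives $|\Phi(x)-\Phi(x')|\le C|x-x'|^H$. The terms are independent and centered, so Jensen's inequality and the single term with $2^k\approx\ell$ give the lower bound in (\ref{eq:rough}).

\begin{table}[h]
\begin{tabular}{|l|c|c|}\hline
Initial condition & Earlier CLG results & Proved here\\ \hline
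$\ldots11001100\ldots$ & $\alpha=1/2$ (numerical) \cite{Bond} & $A(1/2)\,t^{-1/2}$\\
$1^m0^m$, odd $m\ge3$ & $\propto t^{-1/2}/\ln t$ (approximate) \cite{Dandekar} & $4/(\sqrt{\pi t}\ln t)$\\
any word i.c., $\theta\ne0$ & no criterion & $A(\theta)\,t^{-1/2}$\\
any word i.c., $\theta=0$ & no criterion & $4/(\sqrt{\pi t}\ln t)$\\
roughness $H$ & $\alpha=1/4$ for random i.c.\ (numerical) \cite{Lee} & $\alpha=(1-H)/2$\\ \hline
\end{tabular}
\caption{Decay of $\rho_a$ at the critical density.}
\end{table}

Sections \ref{sec:cars}--\ref{sec:amp} prove Theorem \ref{thm:word} with $a$ in place of $\rho_a$. Section \ref{sec:rough} does the same for Theorem \ref{thm:rough}, and then shows that $b$ is negligible in both cases.

\section{Cars and traps:}\label{sec:cars}

We use two known mappings; see \cite{EM} for both.

\emph{Hole picture.} Let $q_v\ge-1$ be the number of particles between holes $v-1$ and $v$, minus one. We call $q_v$ the charge. Site $v$ holds $q_v$ \emph{cars} if $q_v\ge1$, and is a \emph{trap} if $q_v=-1$. Each site has two rate-one clocks, one for each direction. A ring sends one car in that direction, if the site has any. A car that reaches a trap fills it, and both disappear. Cars and traps both have density $a(t)$, which is therefore nonincreasing.

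Define heights by $h(v)-h(v-1)=q_v$. A jump from $v$ to $v+1$ lowers $h(v)$ by one, and a jump from $v$ to $v-1$ raises $h(v-1)$ by one. In both cases the height moves toward a neighboring height, so the range of $h$ never grows.

For a word i.c., each word occupies $p$ sites, and we put a word on sites $1,\dots,p$. The heights in a word are $Y_v-2v$, up to a common constant. We choose this integer constant so that the mean height is exactly $\theta$. Heights in different words are independent. Let $M$ bound the width of their range, so that $q_v\le M$ at all times. A trap at $u$ has \emph{level} $k$ if $h(u-1)=k$ and $h(u)=k-1$. These two heights do not change until the trap is filled.

\emph{Particle picture.} Let $\xi_i=y(i)-y(i-1)\le1$. Site $i$ holds a car if $\xi_i=1$, and is a trap of depth $-\xi_i$ if $\xi_i<0$. Each bond has a rate-one clock, at whose rings its two sites exchange their cars. A car arriving at a trap is absorbed and reduces the depth by one. Until absorption, a car thus follows a stirring path, which is a rate-two simple random walk. Here too the range of the height never grows.

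For stationary $\xi$ we have $a=\PP(\xi_0=1)=\EE\max(-\xi_0,0)$ and $b=\PP(\xi_0=\xi_1=1)$. A word i.c.\ becomes stationary after a uniform shift of the labels, and satisfies the first bound in (\ref{eq:rough}) with $H=0$.

In the hole picture with a word i.c., choose the departing car uniformly. Each car then performs a simple random walk at a rate between $2/M$ and $2$. In either picture, continue a car's walk freely after the car is absorbed or stopped. The usual random walk estimates give, for $d\ge1$ and a time interval of length $t$,
\begin{align}
\PP(\text{it moves a distance}\ge d)&\le\psi(d,t):=2e^{-c\min(d^2/t,\,d)},\label{eq:w1}\\
\PP(\text{it stays within distance }d)&\le Ce^{-ct/d^2},\label{eq:w2}\\
\PP(\text{it avoids a given site at distance}\le d)&\le Cd/\sqrt t .\label{eq:w3}
\end{align}

The next lemma is the standard tracer coupling; compare \cite{CRS,BP}.

\begin{lemma}\label{lem:tracer}
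In either picture, run two copies with the same clocks, one having an extra unit of charge at one site. They always differ by exactly one extra unit, whose position obeys (\ref{eq:w1}). Hence the dynamics preserves order, and does not increase the mean absolute difference per site between two jointly stationary or periodic configurations.
\end{lemma}

\begin{proof}
By inspection of the rules, the extra unit moves only when the two charges at its site are $0$ and $1$. It then jumps to each neighbor at rate one. General differences are built up one unit at a time. Since the rates are bounded, only finitely many sites affect a given site in a finite time.
\end{proof}

\section{Survival of traps in a finite interval:}\label{sec:static}

Until Sec.~\ref{sec:rough} we work in the hole picture with a word i.c. To \emph{stabilize} an interval, forbid its two end sites (the \emph{walls}) to emit cars, and move the interior cars until none is left. Give each site a stack of independent directions for its successive emissions. By the Abelian property \cite{DF}, every sequence of permitted moves can be completed to a stabilization, and the result does not depend on the order of the moves.

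The final height $h^*$ on $[x,x']$ is nonincreasing on $x\le v<x'$. Its down-steps are the surviving traps, or \emph{survivors}, so there is at most one survivor of each level. The key tool is a product martingale. Related product formulas occur in the theory of mixed Eulerian numbers \cite{NT}.

\begin{lemma}\label{lem:mart}
For each fixed integer $k$, the stabilization of $[x,x+m]$ satisfies
\[
\PP(h^*(x)\le k)\le Cm^{k-\theta},\qquad \PP(h^*(x+m-1)\ge k)\le Cm^{\theta-k}.
\]
\end{lemma}

\begin{proof}
Relabel the sites so that $x=0$, and let
\[
Z=\prod_{v=0}^{m-1}\Big(\frac{v+1}{v+2}\Big)^{h(v)} .
\]
A jump from $v$ to $v\pm1$ multiplies $Z$ by $1\pm1/(v+1)$, so $Z$ is a bounded martingale. Initially the $j$th word contributes an independent factor of mean $1-\theta/j+O(j^{-2})$, and incomplete words contribute bounded factors. Hence $\EE Z\le Cm^{-\theta}$. If $h^*(0)\le k$, all final heights are at most $k$, and the final value of $Z$ is at least $(m+1)^{-k}$. Markov's inequality gives the first bound. The second follows by the reflection $v\to-v$, $h\to-h$.
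\end{proof}

The \emph{type} $\gamma$ of a trap consists of its word and its place in that word. There are finitely many types, and the type determines the level. Let $f_\gamma>0$ be the probability of the word. Given a trap of type $\gamma$ at $u$, let $L_\gamma(m)$ be the probability that no car reaches it when $[u-m,u]$ is stabilized. Define $R_\gamma(m)$ likewise with $[u,u+m]$. Both are nonincreasing in $m$, by the Abelian property. Conditioning on one word costs only a constant factor in Lemma \ref{lem:mart}, so for a type of level $k$,
\begin{equation}\label{eq:LR}
L_\gamma(m)\le Cm^{-(k-\theta)},\qquad R_\gamma(m)\le Cm^{-(\theta+1-k)} .
\end{equation}

\begin{lemma}\label{lem:limit}
Whenever one of the two decay exponents in (\ref{eq:LR}) is positive, the corresponding probability is asymptotic to a positive constant times that power of $m$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $R_\gamma$, with $\kappa=\theta+1-k>0$. Put the trap at $0$ and let $g=h-(k-1)$, which vanishes at $0$ and has mean $\kappa$. By monotonicity we may assume that $m-1$ is the last site of a word. The quantity
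\[
Z=\mathbf 1\{\text{no car has reached }0\}\prod_{v=1}^{m-1}\Big(\frac v{v+1}\Big)^{g(v)}
\]
is a martingale, because a jump from $v$ to $v\pm1$ multiplies it by $(v\pm1)/v$. Let $Z_0$ be its initial value. As in Lemma \ref{lem:mart}, $m^\kappa\EE Z_0$ has a positive finite limit. If no car reaches $0$ and $T_m$ is the set of survivors in $(0,m)$, the final value of $Z$ is $\prod_{u\in T_m}(m/u)$.

Define a law $\QQ$ as follows. The words are independent, each reweighted by its factor in $Z_0$. The directions at $v$ are independent and point to $v\pm1$ with probability $(v\pm1)/2v$. For the stabilization of $[0,m]$, the density of $\QQ$ with respect to $\PP$ is the final value of $Z/\EE Z_0$. Therefore
\begin{equation}\label{eq:tilt}
R_\gamma(m)=\EE Z_0\;\EE_\QQ\prod_{u\in T_m}\frac um .
\end{equation}
It remains to show that the last expectation has a positive limit.

Let $F(u,w)$ be the event that $u$ is initially a trap with $g(u)\le-1$, and that no car reaches it when $[u,u+w]$ is stabilized. Under $\QQ$, $u\in T_m$ implies $F(u,w)$ for all $w\le m-u$. Lemma \ref{lem:mart} gives $\PP(F(u,w))\le Cw^{-1-\kappa}$.

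For $w\le u$ the same bound holds under $\QQ$. Indeed, the likelihood ratio of the words involved is a product of $O(w)$ factors $1+O(1/u)$. The likelihood ratio of the moves is
\[
\prod_{v=u}^{u+w-1}\Big(\frac v{v+1}\Big)^{g^*(v)-g(v)}\le2^M .
\]
Taking $w=\min(u,m-u)$ and summing over $u$, we find that $T_m$ meets $(K,m-K)$ with $\QQ$-probability at most $CK^{-\kappa}$.

As $m$ grows, $T_m\cap[1,K]$ decreases to $T_\infty\cap[1,K]$, where $T_\infty$ is the set of traps that are never filled. The product in (\ref{eq:tilt}) is at most $K/m$ if $T_m$ meets $[1,K]$. It is at least $(1-K/m)^M$ if $T_m\subset[m-K,m)$. Letting $m\to\infty$ and then $K\to\infty$, its expectation tends to $\QQ(T_\infty=\emptyset)$.

To see that this is positive, note that $g\ge0$ at some place in some possible word, since $\kappa>0$. Choose a large site $K$ at that place and condition on that word occurring there. The $\QQ$-probability of this condition is bounded below uniformly in $K$. So for large $K$, with conditional probability at least $1/2$, no $F(u,u)$ with $u>K$ occurs, and then $T_\infty\subset[1,K]$. The interval $[1,K]$ has charge $g(K)\ge0$. With positive probability its own cars fill all its traps without leaving it. This event involves only the stacks at sites $\le K$ and the words up to the fixed one, so it is conditionally independent of the previous event.
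\end{proof}

Now stabilize a \emph{block} $[0,n]$, with $n$ a multiple of $p$. Let $\pi_k(u)$ be the probability of a survivor of level $k$ at $u$. An unfilled trap acts as a wall, and given its type its two sides are independent. Hence
\begin{equation}\label{eq:pi}
\pi_k(u)=\sum_\gamma f_\gamma\,L_\gamma(u)\,R_\gamma(n-u),
\end{equation}
where the sum is over the types of level $k$ whose place in the word agrees with $u$ modulo $p$. Introduce the scales
\[
d_0=\lfloor n/\ln^5n\rfloor,\qquad d_1=\lfloor n/\ln^2n\rfloor,\qquad \lambda=\frac{\ln\ln n}{\ln n}.
\]
Call a survivor \emph{far} if $d_0<u<n-d_0$.

\begin{lemma}\label{lem:block}
(a) Let $\theta>0$. With probability tending to one there is a survivor of level $1$ and no far survivor of any other level. The position of the level-$1$ survivor, divided by $n$, converges in law to (\ref{eq:beta}).

(b) Let $\theta=0$. Then
\begin{equation}\label{eq:mean}
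\sum_u u\,\pi_1(u)\sim\sum_u(n-u)\,\pi_0(u)\sim\frac n{\ln n}.
\end{equation}
A far survivor exists with probability $O(\lambda)$, and two exist with probability $O(\lambda^2)$. A far survivor of level other than $0$ or $1$ exists with probability $O(1/d_0)$. Finally, the block is \emph{good}, meaning that $h^*(d_1)\ge0\ge h^*(n-d_1-1)$, with probability $1-O(\ln^{-2}n)$.
\end{lemma}

\begin{proof}
A survivor of level $1$ exists exactly when $h^*(0)\ge1$ and $h^*(n-1)\le0$. This gives the sum rule
\begin{equation}\label{eq:sum}
\sum_u\pi_1(u)=\PP\big(h^*(0)\ge1,\ h^*(n-1)\le0\big).
\end{equation}

(a) For $k\ne1$, one exponent in (\ref{eq:LR}) exceeds one. Summing (\ref{eq:pi}) shows that far survivors of such levels have vanishing probability. By Lemma \ref{lem:mart}, the right side of (\ref{eq:sum}) tends to one. By Lemma \ref{lem:limit}, $\pi_1(u)$ averaged over a period is asymptotically proportional to $u^{\theta-1}(n-u)^{-\theta}$. The bounds (\ref{eq:LR}) control the ends of the block, and normalization gives (\ref{eq:beta}).

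(b) The height is not constant and has mean zero, so it takes both signs. Its down-steps have size one, so types of level $1$ and of level $0$ exist. Reflection exchanges these two levels, and we treat level $1$.

By Lemma \ref{lem:limit}, $L_\gamma(u)\sim l_\gamma/u$ with $l_\gamma>0$. Define the nonincreasing function
\[
G(m)=\frac1p\sum_{\gamma\text{ of level }1}f_\gamma\, l_\gamma\, R_\gamma(m).
\]
Since $R_\gamma(n-u)\ge R_\gamma(n)$, equations (\ref{eq:pi}) and (\ref{eq:sum}) give
\begin{equation}\label{eq:Gup}
G(n)\ln n\le1+o(1),\qquad\text{and hence}\qquad R_\gamma(m)\le\frac C{\ln(1+m)} .
\end{equation}

We claim that (\ref{eq:sum}) tends to one. Lemma \ref{lem:mart} gives $\PP(h^*(n-1)\ge1)\le C/n$. For the other condition, suppose that the nearest word lying wholly to the left of $0$ has a level-$1$ trap, of type $\gamma$, at $u_0$. This is independent of $h^*(0)$. Stabilize $[0,n]$ first. If $h^*(0)\le0$, the boundedly many sites $u_0+1,\dots,0$ then have total charge $h^*(0)\le0$. With probability at least $c$, all their cars fall into traps among these sites without leaving them. In that case $[u_0,n]$ is stable and no car has reached $u_0$. Thus
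\[
c\,\PP(h^*(0)\le0)\le R_\gamma(n-u_0)\to0,
\]
which proves the claim.

In (\ref{eq:sum}), the terms with $u>n/2$ contribute $O(1/\ln n)$, by (\ref{eq:LR}) and (\ref{eq:Gup}). The other terms contribute at most $(1+o(1))G(\lfloor n/2\rfloor)\ln n$. Together with (\ref{eq:Gup}) and monotonicity, this yields $G(m)\sim1/\ln m$. Consequently
\[
\sum_uu\,\pi_1(u)=(1+o(1))\sum_{m<n}G(m)+O(\sqrt n)\sim\frac n{\ln n}.
\]

Next, $\pi_1(u)\le C/[u\ln(1+n-u)]$, which sums to $O(\lambda)$ over far sites. Levels other than $0$ and $1$ have an exponent at least two in (\ref{eq:LR}), and contribute $O(1/d_0)$.

Suppose there are far survivors of levels $1$ and $0$, at $u$ and $u'$ respectively. Then $u<u'$. Put $e=\lfloor(u'-u)/3\rfloor$. No car reaches $u$ or $u'$ in the separate stabilizations of
\[
[0,u],\qquad[u,u+e],\qquad[u'-e,u'],\qquad[u',n].
\]
If $u'-u\ge\sqrt n$, these four events are independent given the two words at $u$ and $u'$. By (\ref{eq:LR}), (\ref{eq:Gup}) and its reflection, their probability is at most $C/[u(n-u')\ln^2n]$. This sums to $O(\lambda^2)$. If $u'-u<\sqrt n$, keep only the first and last events; these pairs contribute $O(n^{3/2}/d_0^2)=o(\lambda^2)$.

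Finally, $h^*(d_1)\le-1$ requires either $h^*(0)\le-1$ or a survivor of level $\le0$ in $[1,d_1]$. By Lemma \ref{lem:mart} and (\ref{eq:LR}), this has probability $O(d_1/n)$. Reflection handles the other half of goodness.
\end{proof}

\section{Separating the time scales:}\label{sec:time}

Put walls at all multiples of $n$ and stabilize every block. The final heights in different blocks are independent, and all remaining cars sit on the walls. Now remove the restriction on the walls and run the ordinary dynamics from this configuration. Let $a_n(t)$ be its trap density at time $t$. The next lemma shows that the preparation is worth only a delay of order $n^2$.

\begin{lemma}\label{lem:delay}
For $t\ge0$ and $\tau\ge n^2$,
\[
a(t+\tau)-\frac Cn\,e^{-c\tau/n^2}\le a_n(t)\le a(t).
\]
\end{lemma}

\begin{proof}
First work on a finite ring, and allow sites to be suspended. Let $w_v(t)$ be the time up to $t$ during which $v$ held a car and was not suspended. In the random time change representation \cite{EK},
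\[
q_v(t)=q_v(0)-N_v^+(w_v)-N_v^-(w_v)+N_{v-1}^+(w_{v-1})+N_{v+1}^-(w_{v+1}),
\]
where the $N_v^\pm$ are independent rate-one Poisson processes.

Compare two schedules using the same $N_v^\pm$, the primed one having more suspension. If $w'\le w$ everywhere and $w'_v=w_v$, then $q'_v\le q_v$, so $w'_v$ is not growing faster than $w_v$. The speeds are piecewise constant, so $w'\le w$ at all times. A trap filled under the primed schedule has therefore also been filled under the other one.

Apply this to three schedules: no suspension, suspension of the walls until time $\tau$, and suspension of all sites until time $\tau$. Then let the ring size tend to infinity. The trap density $\tilde a$ of the middle schedule satisfies
\begin{equation}\label{eq:sandwich}
a(t+\tau)\le\tilde a(t+\tau)\le a(t).
\end{equation}

Let $N(t)$ be the expected number of interior cars in a block at time $t$, with its walls suspended. The walls and the traps still unfilled at time $t$ cut the block into gaps. A gap holds at most $M$ cars, because the height is nondecreasing across it. There are at most $n/\ell$ gaps longer than $\ell$. A car in any other gap has been confined to that gap throughout. By (\ref{eq:w2}), for $t'<t$,
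\[
N(t)\le CN(t')\,e^{-c(t-t')/\ell^2}+\frac{Mn}\ell\,\mathbf 1\{\ell<n\}.
\]
Take $t'=t/2$ and $\ell=\delta\sqrt t$, with $\delta$ so small that the coefficient of $N(t')$ is at most $1/2$. Iterating down to times of order one, where $N\le Mn$, gives $N(t)\le Cn/\sqrt t$. In particular $N(n^2)\le C$. Taking next $t'=n^2$ and $\ell=n$ gives $N(\tau)\le Ce^{-c\tau/n^2}$.

Completing the stabilization after time $\tau$ changes the configuration by at most two units of charge per remaining car. Lemma \ref{lem:tracer} therefore gives $|\tilde a(t+\tau)-a_n(t)|\le2N(\tau)/n$. Insert this in (\ref{eq:sandwich}). For the upper bound on $a_n$, let $\tau\to\infty$.
\end{proof}

The quantity $na_n(sn^2)$ is the expected number of traps on the central sites $1,\dots,n$ at time $sn^2$. To compute it, fix $J\ge2$ and set the prepared charges to zero outside $[-Jn-d_1,Jn+d_1]$. Each block carries a bounded number of cars and traps. By Lemma \ref{lem:tracer}, the truncation error is at most
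\begin{equation}\label{eq:trunc}
\varepsilon_J=C\sum_{j\ge J-1}\psi(jn,sn^2).
\end{equation}
The truncated system involves $2J+1$ walls and parts of $2J+2$ blocks. The \emph{window} of a wall is the set of sites within distance $d_1$ of it. Put $t_0=n^2/\ln^6n$.

\begin{lemma}\label{lem:clean}
Fix a prepared configuration in which each of these windows has nonnegative charge. Except with probability $O(J/\ln^2n)$, at time $t_0$ no car has left its window and every trap within distance $d_0$ of a wall has been filled.
\end{lemma}

\begin{proof}
There are $O(J)$ cars. By (\ref{eq:w1}), each leaves its window with probability at most $2e^{-c\ln^2n}$. If none leaves, the charge of each window is conserved. An unfilled trap in a window then forces a car from that wall to be still present, and this car has avoided the trap. For a trap within distance $d_0$, (\ref{eq:w3}) bounds the probability by $Cd_0/\sqrt{t_0}=O(\ln^{-2}n)$. There are boundedly many car--trap pairs per wall.
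\end{proof}

\section{Universal amplitude and the logarithm:}\label{sec:amp}

\emph{The case $\theta\ne0$.} Fix $s\ge1$ and $J$, and let $n\to\infty$. By Lemma \ref{lem:block}(a), with probability tending to one each of the $2J+2$ blocks has exactly one far survivor, which has level $1$ and lies outside the windows. The height is then $1$ at the right edge of every window and $0$ at its left edge, so each window has charge one.

By Lemma \ref{lem:clean}, at time $t_0=o(n^2)$ there remain only one car within $o(n)$ of each wall and the $2J$ far traps between them. Cars and traps now alternate, and filling a trap preserves the alternation. Two cars therefore never share a site, and they move as independent rate-two walks.

By Donsker's theorem and Lemma \ref{lem:block}(a), the rescaled system converges to the reference system on $[-J,J]$. The removal rule is almost surely continuous at the limiting paths: a Brownian path immediately crosses each fixed level that it hits, and no two removals occur together or exactly at time $s$. Since $\limsup_n\varepsilon_J\to0$ as $J\to\infty$, the limit $B_\theta(s)$ exists and
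\[
na_n(sn^2)\to B_\theta(s).
\]
Moreover $B_\theta(s)>0$, because the central trap survives whenever its two neighboring particles stay between their initial neighboring traps.

Now use Lemma \ref{lem:delay} with $\tau=\sqrt s\,n^2$. Since $a$ is monotone and successive admissible values of $n$ have ratio tending to one,
\[
\sqrt s\,B_\theta(s)\le\liminf_{t\to\infty}\sqrt t\,a(t)\le\limsup_{t\to\infty}\sqrt t\,a(t)
\le\sqrt{s+\sqrt s}\,\big(B_\theta(s)+Ce^{-c\sqrt s}\big).
\]
Taking $s=1$ shows that both limits are positive and finite. Letting $s\to\infty$ shows that they coincide and equal $\lim_s\sqrt sB_\theta(s)$. This proves (i) for $a$.

\emph{The case $\theta=0$.} Take $s=(\ln n)^{1/4}$ and $J=\lceil s\rceil$. Then $\varepsilon_J=o(\ln^{-2}n)$. We discard the following events:
\begin{itemize}
\item one of the $2J+2$ blocks is not good, or has a far survivor of level other than $0$ or $1$;
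\item the central block has a far survivor, and there is a second one somewhere in these blocks;
\item the conclusion of Lemma \ref{lem:clean} fails.
\end{itemize}
Lemma \ref{lem:clean} applies because a window between good blocks has nonnegative charge. By Lemmas \ref{lem:block}(b) and \ref{lem:clean}, and the independence of the blocks, the discarded events have probability $O(J\lambda^2)$. The number of central traps is bounded, so they contribute $O(J\lambda^2)$ to its expectation.

If the central block has no far survivor, it has no traps at time $t_0$. Otherwise it has exactly one, and we suppose first that it has level $1$ and position $u$. In every other block the height is constant on the far sites, and goodness forces that constant to be zero. Goodness of the central block keeps $u$ outside the window of the wall $n$. So every window other than that of the wall $0$ is neutral, and is empty at time $t_0$. The window of the wall $0$ together with the trap at $u$ is also neutral.

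Hence at time $t_0$ the whole system consists of the trap at $u$ and one car within distance $d_1$ of $0$. The only alternative is that it is empty, which requires $u\le d_1$.

By the reflection principle and the local central limit theorem, a rate-two walk avoids a site at distance $d\ge1$ during a time $t$ with probability $(1+O(d^2/t))\,d/\sqrt{\pi t}$. As $u\le n$ and $s\to\infty$, the trap is unfilled at time $sn^2$ with probability
\[
(1+o(1))\,\frac{u+O(d_1)}{n\sqrt{\pi s}},
\]
uniformly in $u$. For level $0$ the same holds with $n-u$ in place of $u$.

By (\ref{eq:LR}), survivors that are not far contribute only $O(d_0)$ to the sums in (\ref{eq:mean}). Therefore
\[
na_n(sn^2)=\frac{2+o(1)}{\sqrt{\pi s}\,\ln n}+O(J\lambda^2).
\]
The first term is of order $(\ln n)^{-9/8}$, and the error is $(\ln n)^{-7/4+o(1)}$.

Put $t_n=sn^2$ and apply Lemma \ref{lem:delay} with $\tau=\sqrt s\,n^2$. Its error term is negligible, and we obtain
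\[
a\big((1+s^{-1/2})t_n\big)\le\frac{2+o(1)}{\sqrt{\pi t_n}\,\ln n},\qquad
a(t_n)\ge\frac{2+o(1)}{\sqrt{\pi t_n}\,\ln n}.
\]
Since $t_{n+p}/t_n\to1$, $\ln n\sim\frac12\ln t_n$ and $a$ is monotone, this gives $a(t)\sim4/(\sqrt{\pi t}\ln t)$. This proves (ii) for $a$.

\section{Rough initial conditions and the order parameter:}\label{sec:rough}

We now use the particle picture. Assume the first bound in (\ref{eq:rough}) with $0\le H<1$, and put $\alpha=(1-H)/2$. This bound forces the spatial mean of $\xi$ to vanish almost surely, and the dynamics conserves that mean.

\emph{Upper bound on $a$.} A \emph{stretch} is a maximal interval without traps at time $t$. By stationarity, almost surely either all stretches are finite or there are no traps at all. In the second case there are no cars either.

A car in a stretch of at most $\ell$ sites has been confined there throughout. By (\ref{eq:w2}) and stationarity, such cars have density at most $Ca(t/2)e^{-ct/\ell^2}$.

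No charge has entered a stretch, so the number of cars in it is at most its initial charge. Cut the line into cells of $\ell$ sites. Each cell meets at most two stretches longer than $\ell$. The initial charge of each intersection is at most the initial oscillation of $y$ over the cell. Hence
\[
a(t)\le Ca(t/2)\,e^{-ct/\ell^2}+C\ell^{H-1}.
\]
With $\ell=\lceil\delta\sqrt t\rceil$ and small $\delta$, this becomes $a(t)\le a(t/2)/2+Ct^{-\alpha}$ for large $t$. Since $2^{\alpha-1}<1$, iteration gives $a(t)\le Ct^{-\alpha}$.

\emph{Lower bound on $a$.} Here assume both bounds in (\ref{eq:rough}), with $H>0$. Let $\sigma_i=\mathbf 1\{\xi_i=1\}$. The height $y(j)$ has drift $\sigma_{j+1}-\sigma_j$. Its martingale parts at different $j$ are orthogonal, and have variance rate at most $\sigma_j+\sigma_{j+1}$.

Let $\bar y_t(i)$ be the average of $y$ at time $t$ over the $\ell=\lceil\sqrt t\rceil$ sites starting at $i$. Put $V=\int_0^ta(t')\,dt'\le Ct^{(1+H)/2}$. The drifts telescope, so
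\[
\EE|\bar y_t(i)-\bar y_0(i)|\le\frac{2V}\ell+\sqrt{\frac{2V}\ell}\le Ct^{H/2}.
\]
Also $\EE|\bar y_0(i)-y_0(i)|\le Ct^{H/2}$ by (\ref{eq:rough}), and $\EE|\bar y_t(m)-\bar y_t(0)|\le m\,\EE|\xi_0(t)|=2m\,a(t)$. The triangle inequality gives
\[
c\,m^H\le\EE|y_0(m)-y_0(0)|\le Ct^{H/2}+2m\,a(t).
\]
Taking $m=\lceil K\sqrt t\rceil$ with a large constant $K$ yields $a(t)\ge ct^{-\alpha}$.

\emph{The correction $b$.} Return to $0\le H<1$. We show that for every small $\delta>0$,
\begin{equation}\label{eq:b}
b(t)\le Ct^{H-1+5\delta}.
\end{equation}
Call a quantity negligible if it decays faster than every power of $t$. Let $D=\lceil t^{1/2+\delta}\rceil$, and let $S$ be the number of cars in $[1,2D]$ at time $t/2$.

The distance between two stirring paths is a random walk on $\{1,2,\dots\}$ with reflection at $1$. It equals $1$ after a time $t/2$ with probability at most $C/\sqrt t$. The total contribution of initial distances above $D$ is negligible. Two cars that are adjacent at time $t$ come from two cars present at time $t/2$. So by stationarity, up to negligible terms,
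\[
b(t)\le\frac C{\sqrt t}\sum_{j=1}^D\PP\big(\xi_0=\xi_j=1\text{ at time }t/2\big)\le\frac{C\,\EE S^2}{\sqrt t\,D}.
\]

By (\ref{eq:w2}), except with negligible probability, each of these $S$ cars lies in a stretch (at time $t/2$) longer than $t^{1/2-\delta}$. At most $Ct^{2\delta}$ such stretches meet $[1,2D]$. Each contributes to $S$ at most the current oscillation of $y$ over $[0,2D]$.

By Lemma \ref{lem:tracer}, except with negligible probability, the configuration on $[1,2D]$ is unchanged if the initial $\xi$ is set to zero outside $[-D,3D]$. For that modified system the range of $y$ never grows. So the current oscillation is at most the initial oscillation over $[-D-1,3D]$. Since always $S\le2D$, the exceptional events do not matter, and $\EE S^2\le Ct^{4\delta}D^{2H}$. This gives (\ref{eq:b}).

For small $\delta$, (\ref{eq:b}) is $o(t^{-\alpha}/\ln t)$. Thus $b=o(a)$ in the setting of Theorem \ref{thm:rough}, and also for every word i.c., where $H=0$. By (\ref{eq:ab}), $\rho_a\sim a$. This completes the proofs of Theorems \ref{thm:word} and \ref{thm:rough}. \hfill$\square$

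\section{Consequences for the scaling violation:}\label{sec:scaling}

Take any of the above i.c.\ and delete a small number $\epsilon$ of holes per particle, in a stationary way. The density becomes $1/2+\Delta$ with $\epsilon\sim4\Delta$. In the particle picture this adds a charge $\epsilon$ per site.

Let $a^\epsilon(t)$ be the number of $11$ pairs per particle. By Lemma \ref{lem:tracer}, the added charge cannot decrease the density of cars or increase the mean trap depth. These two quantities differ by exactly $\epsilon$. Hence
\[
\max\{\epsilon,a(t)\}\le a^\epsilon(t)\le\epsilon+a(t).
\]
Define the relaxation time $t_\times$ as the time at which $a^\epsilon$ falls to twice its limit $\epsilon$. Then $\epsilon\le a(t_\times)\le2\epsilon$, and as $\Delta\to0$,
\[
t_\times\asymp
\begin{cases}
\Delta^{-2/(1-H)}&\text{for roughness }H,\\
\Delta^{-2}&\text{for a word i.c.\ with }\theta\ne0,\\
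[\Delta\ln(1/\Delta)]^{-2}&\text{for a word i.c.\ with }\theta=0.
\end{cases}
\]
This recovers the measured values $\nu_\parallel=4$ and $\nu_\parallel=2$ for the random and natural i.c.\ \cite{Lee,Bond}. With $z=2$ and $\nu_\perp=1$ as quoted there, the relation $z=\nu_\parallel/\nu_\perp$ fails for every $H>0$. It holds with pure power laws for $\theta\ne0$, and only up to a logarithm for $\theta=0$.

\section{Conclusion:}

The two exponents reported in \cite{Bond} are the cases $H=1/2$ and $\theta=1/2$ of a larger classification. For rough i.c.\ the roughness fixes the exponent. For word i.c.\ the memory of the initial state is not lost either, but to leading order it reduces to the single number $\theta$. A nonzero offset fixes the amplitude of $t^{-1/2}$. At zero offset the decay is $4/(\sqrt{\pi t}\ln t)$, however weak or strong the initial perturbation. Reactivating the absorbing state therefore does not by itself guarantee a pure power law.

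Three questions remain open. We have characterized $A(\theta)$ as a limit but have no closed form for it. For rough i.c.\ we have obtained the order of the decay but not its amplitude. Finally, reactivation by a sweep of free diffusion \cite{Basu} does not produce independent words of fixed length, so Theorem \ref{thm:word} does not cover it. Since that procedure has no bias, we conjecture that it too obeys the logarithmic law.

\end{document}
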